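\documentclass[10pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Three-dimensional silver cubes of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A silver cube of order $n$ is an $n\times n\times n$ array on $3n-2$ colors,
together with a set $I$ of $n^2$ cells, no two in a common line, such that
every color appears in the union of the three lines through each cell of $I$.
Ghebleh, Goddyn, Mahmoodian and Verdian-Rizi asked for which orders such cubes
exist. We prove that they exist for every positive integer $n$, by giving an
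explicit construction for each prime order $p\geq 11$. It follows that the
smallest defining set of a proper $(3n-2)$-coloring of
$K_n\,\square\,K_n\,\square\,K_n$ has exactly $n^3-n^2$ vertices.
\end{abstract}

\section{Introduction}

Let $K_n^d$ be the Cartesian product of $d$ copies of the complete graph $K_n$.
We take its vertex set to be $\Z_n^d$ and call the vertices \emph{cells}. A
\emph{line} is a set of $n$ cells obtained by fixing all coordinates but one,
so two distinct cells are adjacent exactly when they lie in a common line. A
\emph{diagonal} is a set of $n^{d-1}$ cells that meets every line once, or
equivalently a maximum independent set. For $d=3$, a diagonal is the set of
(row, column, symbol) triples of a Latin square.

The closed neighborhood $N[X]$ of a cell $X$ has $d(n-1)+1$ cells. A proper
coloring of $K_n^d$ with $d(n-1)+1$ colors is \emph{silver} with respect to a
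diagonal $I$ if every color appears in $N[X]$ for each $X\in I$. The coloring
and the diagonal together form a \emph{silver $(n,d)$-cube}. By a \emph{silver
cube of order $n$} we mean a silver $(n,3)$-cube.

The case $d=2$ is that of \emph{silver matrices}: $n\times n$ matrices in which,
for each $i$, row $i$ and column $i$ together contain all of $1,\dots,2n-1$.
They were the subject of a problem at the 1997 International Mathematical
Olympiad. Mahdian and Mahmoodian \cite{MM} describe how that problem arose from
the study of defining sets of graph colorings (see also \cite{MNZ}). A silver
matrix of order $n>1$ exists if and only if $n$ is even.

Ghebleh, Goddyn, Mahmoodian and Verdian-Rizi \cite{GGMV} studied silver cubes
in all dimensions and related them to codes, dominating sets and finite
geometry. In dimension three they obtained all orders whose prime factors are
at most $5$, from small examples and a product construction, and they left the
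existence of silver cubes of the other orders as an open problem. Ventullo and
Khodkar \cite{VK} then found a silver cube of order $7$. We know of no earlier
construction that covers infinitely many prime orders.

We solve this problem by showing that in dimension three no order is
exceptional.

\begin{theorem}
\label{th:main}
There is a silver cube of order $n$ for every positive integer $n$.
\end{theorem}

The proof is constructive and can be checked by hand. The only ingredients that
we quote without proof are the cubes of orders $5$ and $7$.

A \emph{defining set} of a proper $k$-coloring $\varphi$ of a graph $G$ is a
set of vertices on which no other proper $k$-coloring agrees with $\varphi$.
The \emph{defining number} $\mathrm{def}(G,k)$ is the least size of a defining
set of any proper $k$-coloring of $G$. Through the connection described in
\cite{MM}, Theorem \ref{th:main} determines one such number for all $n$.

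\begin{corollary}
\label{cor:def}
For every positive integer $n$, we have $\mathrm{def}(K_n^3,3n-2)=n^3-n^2$.
\end{corollary}

Section 2 fixes notation, reduces Theorem \ref{th:main} to prime orders
$p\geq 11$ and describes the construction for these orders, which is carried
out in Section 3. Corollary \ref{cor:def} is proved in Section 4. Section 5
discusses the colors on the diagonal and the problem in higher dimensions.

\section{Terminology, notation and outline of the proof of Theorem \ref{th:main}}

Most of the work takes place in a two-dimensional array on six symbols. To
distinguish it from the cube, we call the elements $(r,j)$ of $\Z^2$
\emph{positions}, with \emph{row} $r$ and \emph{column} $j$. When $r+j$ is odd,
the set
$$W(r,j)=\{r,r+1\}\times\{j-1,j,j+1\}$$
is called a \emph{window}. Suppose that each position either is empty or
contains one symbol. Then a window is \emph{good} if it contains no symbol
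twice and at most one of its positions is empty.

\begin{defn}
Let $p$ be an odd prime. A \emph{pattern of order $p$} is an array $M$ indexed
by $\Z^2$, in which each position is empty or contains one of six symbols, such
that every window is good and
\begin{equation}
\label{eq:period}
M(r,j)=M(r,j+2p)=M(r+p,j+p)\qquad\text{for all } r,j.
\end{equation}
\end{defn}

The translations in \eqref{eq:period} map windows to windows. An array
satisfying \eqref{eq:period} is specified by choosing its rows $0,\dots,p-1$,
each with period $2p$. It is a pattern as soon as the windows $W(r,j)$ with
$0\leq r\leq p-1$ are good.

The \emph{center} of $W(r,j)$ is the point $(2r+1,j)$ of $\Z_p^2$. For a
pattern $M$, we denote by $D(M)\subseteq\Z_p^2$ the set of centers of the
windows that contain an empty position. A \emph{half-system} is a subset of
$\Z_p\setminus\{0\}$ that contains exactly one element of each pair $\{s,-s\}$.

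A coloring of $K_n^3$ with $3n-2$ colors in which every color appears in $N[X]$
for each $X\in I$ is automatically proper, because every line is contained in
one of these neighborhoods. We therefore never check properness separately.

We use two known results. In the first, the orders $2,3,5$ are from \cite{GGMV}
and the order $7$ is from \cite{VK}.

\begin{theorem}
\label{th:small}
There are silver cubes of orders $2$, $3$, $5$ and $7$.
\end{theorem}

The second is the product construction of \cite{GGMV} in dimension three. We
include a short proof.

\begin{theorem}
\label{th:product}
If there are silver cubes of orders $m$ and $n$, then there is a silver cube of
order $mn$.
\end{theorem}

\begin{proof}
Let $(\varphi_1,I_1)$ and $(\varphi_2,I_2)$ be the two cubes. Name the colors
of $\varphi_2$ by the elements of $\Z_n\cup E$, where $E$ is a set of $2n-2$ new
colors. We regard a cell of $K_{mn}^3$ as a pair $(X,Y)\in\Z_m^3\times\Z_n^3$;
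then $I_1\times I_2$ is a diagonal. Writing $Y=(y_1,y_2,y_3)$, put
$$\varphi(X,Y)=\begin{cases}
(\varphi_1(X),\,y_1+y_2+y_3) & \text{if } X\notin I_1,\\
(\varphi_1(X),\,\varphi_2(Y)) & \text{if } X\in I_1 \text{ and } \varphi_2(Y)\in\Z_n,\\
\varphi_2(Y) & \text{if } X\in I_1 \text{ and } \varphi_2(Y)\in E.
\end{cases}$$
This uses $(3m-2)n+2n-2=3mn-2$ colors. Consider the closed neighborhood of
$(U,V)\in I_1\times I_2$. Its cells $(U,Y)$ with $Y\in N[V]$ carry all colors
in $(\{\varphi_1(U)\}\times\Z_n)\cup E$. For each neighbor $X$ of $U$, it also
contains the cells $(X,Y)$ with $Y$ on a certain line through $V$, and these
carry all colors in $\{\varphi_1(X)\}\times\Z_n$. Since $\varphi_1$ is silver,
every color appears.
\end{proof}

The case $n=1$ is trivial. By Theorems \ref{th:small} and \ref{th:product},
Theorem \ref{th:main} is thus a consequence of the following statement.

\begin{theorem}
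\label{th:prime}
For every prime $p\geq 11$, the graph $K_p^3$ has a silver coloring with
respect to the diagonal $I=\{(x,y,z)\in\Z_p^3 : x+y+z=0\}$.
\end{theorem}

The proof has four steps.

\begin{enumerate}
\item[Step I.] Divide the cells outside $I$ into $(p-1)/2$ classes, according
to the value of $x+y+z$ up to sign. Color each class by a copy of a pattern
$M$, using six colors of its own and one common color for the empty positions.
This yields a silver cube if suitable dilates of $D(M)$ are disjoint, as they
are when all empty positions lie in one row.

\item[Step II.] Construct a starting array $F$ with no empty positions in which
every window is good. It has the first of the two periods in
\eqref{eq:period}, but not the second.

\item[Step III.] Take rows $1,\dots,p-1$ from $F$ and close them up with a row
that has six empty positions per period. For $p\geq17$ this can be done so that
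every window stays good.

\item[Step IV.] For $p=11$ and $p=13$ a few windows are not good. Repair them
by local changes.
\end{enumerate}

\section{Proof of Theorem \ref{th:prime}}

Throughout this section, $p\geq 11$ is a prime and $I$ is the diagonal in
Theorem \ref{th:prime}.

\bigskip
\noindent
{\bf Step I:}
We first describe the cube in terms of the plane $\Z_p^2$. Identify the point
$(v,w)\in\Z_p^2$ with the cell
$$(-2v,\ v-2w,\ v+2w).$$
This is a bijection from $\Z_p^2$ to $I$. Every cell outside $I$ can be written
in exactly one way as
$$(-2u-2t,\ u-t-2w,\ u-t+2w),\qquad u,w,t\in\Z_p,\quad t\neq0.$$
The coordinates of this cell sum to $-4t$, so its three neighbors in $I$ are
obtained by adding $4t$ to one coordinate. They are the points of the set
$$T(u,w,t)=\{(u-t,w),\ (u+t,w-t),\ (u+t,w+t)\},$$
which we call a \emph{triangle of scale $t$}. A triangle determines $u$, $w$
and $t$, and so we may identify the cells outside $I$ with the triangles. Each
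point lies in three triangles of each nonzero scale. A silver coloring is now a
coloring of the points and triangles with $3p-2$ colors such that each point,
together with the $3(p-1)$ triangles containing it, carries every color.

\begin{lemma}
\label{lem:reduction}
Let $M$ be a pattern of order $p$ and let $S$ be a half-system. If the sets
$sD(M)$, $s\in S$, are pairwise disjoint, then $K_p^3$ has a silver coloring
with respect to $I$.
\end{lemma}

\begin{proof}
To the position $(r,j)$ we assign the triangle
\begin{equation}
\label{eq:tau}
\tau(r,j)=T\bigl(2r,\ j,\ (-1)^{r+j}\bigr).
\end{equation}
Since $p$ is odd, every triangle of scale $\pm1$ arises in this way. Two
positions give the same triangle exactly when their difference has both
coordinates divisible by $p$ and has even coordinate sum. These differences
form the lattice generated by $(0,2p)$ and $(p,p)$. By \eqref{eq:period}, $M$
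therefore gives each triangle of scale $\pm1$ a well-defined symbol, or leaves
it empty.

Every point is the center of a window, because adding $p$ to $j$ changes the
parity of $r+j$. The positions of $W(r,j)$ give the triangles
$$T(2r,j,-1),\quad T(2r,j\pm1,1),\quad T(2r+2,j,1),\quad T(2r+2,j\pm1,-1),$$
and these are the six triangles of scale $\pm1$ that contain the center
$(2r+1,j)$. Hence the six triangles at a point outside $D(M)$ carry all six
symbols. At a point of $D(M)$, one of them is empty and the other five carry
distinct symbols.

As colors we take the pairs $(s,\xi)$, where $s\in S$ and $\xi$ is a symbol,
and one further color $\infty$. There are $6(p-1)/2+1=3p-2$ colors. Since
$sT(u,w,t)=T(su,sw,st)$, every triangle can be written uniquely as $sT$ with
$s\in S$ and $T$ of scale $\pm1$. Give $sT$ the color $(s,\xi)$ if $T$ has
symbol $\xi$, and the color $\infty$ if $T$ is empty.

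Let $P$ be a point. The triangles of scale $\pm s$ at $P$ are the dilates by
$s$ of the triangles of scale $\pm1$ at $s^{-1}P$. If $P$ lies in none of the
sets $sD(M)$, then the triangles at $P$ carry every color except $\infty$, and
we color $P$ with $\infty$. Otherwise $P\in sD(M)$ for exactly one $s\in S$.
The triangles at $P$ then carry every color except one of the form $(s,\xi)$,
and we give this color to $P$. The resulting coloring is silver.
\end{proof}

\begin{lemma}
\label{lem:onerow}
If there is a pattern of order $p$ with no empty position in rows
$1,\dots,p-1$, then $K_p^3$ has a silver coloring with respect to $I$.
\end{lemma}

\begin{proof}
Let $M$ be such a pattern. A window $W(r,j)$ with an empty position has
$r\equiv0$ or $r\equiv-1 \pmod p$, so its center has first coordinate $\pm1$.
Every point of $sD(M)$ thus has first coordinate $\pm s$, and
Lemma \ref{lem:reduction} applies with any half-system.
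\end{proof}

\bigskip
\noindent
{\bf Step II:}
From now on the six symbols are the pairs $(\kappa,x)\in\{1,-1\}\times\Z_3$. We
call $\kappa$ the \emph{sign} and $x$ the \emph{value} of the symbol.

Let $\ell_0,\ell_1,\ell_2$ be odd positive integers with sum $p$, and extend
them to all integer indices by $\ell_{i+3}=\ell_i$. Define $d_0=0$ and
$d_{i+1}=d_i+\ell_i$ for $i\in\Z$. Then
$$d_{i+3}=d_i+p\qquad\text{and}\qquad d_i\equiv i\pmod 2.$$
For $j\in\Z$ put
$$\sigma(j)=\begin{cases}
-1 & \text{if } d_i\leq j\leq d_{i+1}\text{ for some even } i,\\
\phantom{-}1 & \text{otherwise.}
\end{cases}$$
The function $\sigma$ has period $2p$. Each interval in its definition begins
at an even integer and ends at an odd one, so
\begin{equation}
\label{eq:pairs}
\sigma(2k)=\sigma(2k+1)\qquad\text{for all } k\in\Z.
\end{equation}
Define $g:\Z\to\Z_3$ by
$$g(0)=0,\qquad g(j+1)-g(j)=\frac{\sigma(j)+\sigma(j+1)}{2}.$$
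Thus $g$ changes by $\sigma(j)$ when $\sigma(j+1)=\sigma(j)$, and it does not
change when $\sigma$ changes sign. In one period, $\sigma$ takes the value $-1$
exactly $(\ell_0+1)+(\ell_2+1)+(\ell_4+1)=p+3$ times. Its sum over a period is
therefore $-6$, which is divisible by $3$. Hence $g$ also has period $2p$.

\begin{defn}
The \emph{starting array} for $(\ell_0,\ell_1,\ell_2)$ is the array $F$ given
by
$$F(r,j)=\bigl(\kappa,\ g(j)+\kappa r\bigr),\qquad
\text{where }\kappa=(-1)^r\sigma(j).$$
\end{defn}

Clearly $F(r,j+2p)=F(r,j)$.

\begin{lemma}
\label{lem:start}
Every window of $F$ contains all six symbols.
\end{lemma}

\begin{proof}
Consider $W(r,j)$, and put $\eta=(-1)^r$, $\kappa=\eta\sigma(j)$ and $x=g(j)$.
Since $r+j$ is odd, the columns $j-\eta$ and $j$ form a pair $\{2k,2k+1\}$. By
\eqref{eq:pairs} we have $\sigma(j-\eta)=\sigma(j)$, and so
$g(j-\eta)=x-\kappa$.

If $\sigma(j+\eta)=\sigma(j)$, then $g$ takes three distinct values on the
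columns of the window. Row $r$ of the window then contains the three symbols of
sign $\kappa$, and row $r+1$ contains the three of sign $-\kappa$.

If $\sigma(j+\eta)=-\sigma(j)$, then $g(j+\eta)=x$. The positions $(r,j-\eta)$,
$(r,j)$ and $(r+1,j+\eta)$ have sign $\kappa$, and their values are
$$x+\kappa r-\kappa,\qquad x+\kappa r,\qquad x+\kappa r+\kappa.$$
The positions $(r+1,j-\eta)$, $(r+1,j)$ and $(r,j+\eta)$ have sign $-\kappa$,
and their values are
$$x-\kappa r-2\kappa,\qquad x-\kappa r-\kappa,\qquad x-\kappa r.$$
Each of these lists contains all three elements of $\Z_3$.
\end{proof}

A symmetry of $F$ halves the remaining verifications. Let $\theta$ be the
involution of the symbols defined by
$$\theta(\kappa,x)=(-\kappa,\ x-\kappa p),$$
and let $\theta$ leave empty positions empty. Since $p$ is odd, the definition
of $F$ gives
\begin{equation}
\label{eq:Fsym}
F(p-r,j)=\theta F(r,j).
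\end{equation}
Call an array $M$ satisfying \eqref{eq:period} \emph{symmetric} if
$M(p-r,j)=\theta M(r,j)$ for $0\leq r\leq p$ and all $j$. For $r=0$ and $r=p$,
this condition is equivalent to
\begin{equation}
\label{eq:rowsym}
M(0,j+p)=\theta M(0,j)\qquad\text{for all } j.
\end{equation}
The reflection $(r,j)\mapsto(p-r,j)$ maps $W(r,j)$ to $W(p-1-r,j)$. In a
symmetric array, one of these two windows is therefore good if and only if the
other is.

\bigskip
\noindent
{\bf Step III:}
Assume in this step that $\ell_0,\ell_1,\ell_2\geq3$. If $d_i<j<d_{i+1}$, then
$d_{i+3}<j+p<d_{i+4}$, so exactly one of $\sigma(j)$ and $\sigma(j+p)$ equals
$1$. If $j=d_i$, then both equal $-1$. We may thus define an array $M$
satisfying \eqref{eq:period} by setting $M(r,j)=F(r,j)$ for $1\leq r\leq p-1$
and
$$M(0,j)=\begin{cases}
F(0,j) & \text{if }\sigma(j)=1,\\
F(p,j+p) & \text{if }\sigma(j+p)=1,\\
\text{empty} & \text{if } j=d_i\text{ for some } i.
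\end{cases}$$
By \eqref{eq:Fsym}, row $0$ satisfies \eqref{eq:rowsym} and $M$ is symmetric.

\begin{lemma}
\label{lem:seam}
If none of $\ell_0,\ell_1,\ell_2$ is divisible by $3$, then $M$ is a pattern.
\end{lemma}

\begin{proof}
The windows $W(r,j)$ with $1\leq r\leq p-2$ are good by Lemma \ref{lem:start}.
By symmetry, it remains to consider $W(0,j)$ with $j$ odd. Here
$\sigma(j-1)=\sigma(j)$ by \eqref{eq:pairs}.

\medskip
\noindent
{\bf Case 1.} {\em $\sigma(j)=1$.}

The window agrees with $F$, except that $(0,j+1)$ is empty when
$\sigma(j+1)=-1$. It is therefore good.

\medskip
\noindent
{\bf Case 2.} {\em $\sigma(j)=\sigma(j+1)=-1$.}

The three columns lie in one interval $[d_i,d_{i+1}]$ with $i$ even. Since
$j+1$ is even and $d_{i+1}$ is odd, we have $j+1<d_{i+1}$. So only $(0,j-1)$
can be empty. Row $1$ of the window contains the three symbols of sign $1$. The
symbols in row $0$ are taken from consecutive positions of row $p$ of $F$ at
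which $\sigma=1$. They have sign $-1$ and distinct values, so the window is
good.

\medskip
\noindent
{\bf Case 3.} {\em $\sigma(j)=-1$ and $\sigma(j+1)=1$.}

Now $j=d_i$ with $i$ odd, and $(0,j)$ is the only empty position of the window.
The positions $(0,j+1)$, $(1,j-1)$ and $(1,j)$ agree with $F$ and contain the
three symbols of sign $1$. The other two entries are
$$M(0,j-1)=\bigl(-1,\ g(d_{i+3}-1)-p\bigr)\quad\text{and}\quad
M(1,j+1)=\bigl(-1,\ g(d_i+1)-1\bigr).$$
From column $d_i+1$ to column $d_{i+3}-1$, the function $\sigma$ equals $1$ on
$\ell_i-1$ columns, then $-1$ on $\ell_{i+1}+1$ columns, and then $1$ on
$\ell_{i+2}-1$ columns. Consequently
$$g(d_{i+3}-1)-g(d_i+1)=(\ell_i-2)-\ell_{i+1}+(\ell_{i+2}-2)=p-2\ell_{i+1}-4.$$
The two values therefore differ by $-2\ell_{i+1}-3$, which is nonzero in
$\Z_3$. Hence the window is good.
\end{proof}

If $p\geq17$, take $(\ell_0,\ell_1,\ell_2)=(5,7,p-12)$. These integers are odd,
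at least $5$, and not divisible by $3$. Lemmas \ref{lem:seam} and
\ref{lem:onerow} now prove Theorem \ref{th:prime} for all $p\geq17$.

\bigskip
\noindent
{\bf Step IV:}
In the two remaining cases we list the rows near row $0$ explicitly. In the
tables, $0,1,2$ stand for the symbols $(1,0),(1,1),(1,2)$, the letters $a,b,c$
stand for $(-1,0),(-1,1),(-1,2)$, and $*$ marks an empty position. Columns are
read modulo $2p$. The windows in rows $r$ and $r+1$ have an odd middle column
when $r$ is even, and an even middle column when $r$ is odd.

\begin{lemma}
\label{lem:13}
Theorem \ref{th:prime} holds for $p=13$.
\end{lemma}

\begin{proof}
Let $F$ be the starting array for $(3,3,7)$. Here $\theta$ exchanges $0$ with
$c$, $1$ with $a$, and $2$ with $b$. Define rows $0$ and $1$ of an array $M$ by
the following table, which also shows $\sigma$, $g$ and row $2$ of $F$.
{\small
$$\setlength{\arraycolsep}{2.8pt}
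\begin{array}{c|*{26}{c}}
j&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19&20&21&22&23&24&25\\
\hline
\sigma&-&-&-&-&+&+&-&-&-&-&-&-&-&-&+&+&-&-&-&-&+&+&+&+&+&+\\
g&0&2&1&0&0&1&1&0&2&1&0&2&1&0&0&1&1&0&2&1&1&2&0&1&2&0\\
\hline
r=0&*&c&a&*&0&1&*&a&c&b&a&c&b&*&0&1&*&c&a&*&1&0&2&1&0&2\\
r=1&1&0&2&1&c&a&2&1&0&2&1&0&2&1&c&a&2&1&0&2&b&a&c&b&a&c\\
r=2&b&a&c&b&2&0&c&b&a&c&b&a&c&b&2&0&c&b&a&c&0&1&2&0&1&2
\end{array}$$}%
These rows are obtained from those of Step III by exchanging two symbols in
each of three segments: columns $7$--$12$ and $20$--$25$ of row $0$, and
columns $20$--$25$ of row $1$.

Let $M$ agree with $F$ in rows $2,\dots,11$, put $M(12,j)=\theta M(1,j)$, and
extend $M$ by \eqref{eq:period}. Row $0$ satisfies \eqref{eq:rowsym}, so $M$ is
symmetric. The table shows that all windows $W(0,j)$ and $W(1,j)$ are good. By
symmetry the same holds for $W(12,j)$ and $W(11,j)$, and Lemma \ref{lem:start}
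covers $W(r,j)$ for $2\leq r\leq 10$. Thus $M$ is a pattern, and
Lemma \ref{lem:onerow} applies.
\end{proof}

\begin{lemma}
\label{lem:11}
Theorem \ref{th:prime} holds for $p=11$.
\end{lemma}

\begin{proof}
Let $F$ be the starting array for $(1,7,3)$. Now $\theta$ exchanges $0$ with
$b$, $1$ with $c$, and $2$ with $a$. Define rows $0,\dots,3$ of $M$ by the
following table, whose last line is row $4$ of $F$.
{\small
$$\setlength{\arraycolsep}{3.4pt}
\begin{array}{c|*{22}{c}}
j&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19&20&21\\
\hline
\sigma&-&-&+&+&+&+&+&+&-&-&-&-&-&-&-&-&-&-&-&-&+&+\\
g&0&2&2&0&1&2&0&1&1&0&2&1&0&2&1&0&2&1&0&2&2&0\\
\hline
r=0&a&*&2&0&1&2&0&1&*&a&b&2&*&a&b&c&a&b&c&*&2&0\\
r=1&1&0&b&c&a&b&c&a&2&1&0&c&1&0&2&1&0&2&1&0&b&c\\
r=2&b&a&1&2&0&1&2&0&c&b&a&2&b&a&c&b&a&c&b&a&1&2\\
r=3&0&2&c&a&b&c&a&b&1&0&*&1&0&2&1&0&2&1&0&2&c&a\\
r=4&c&b&0&1&2&0&1&2&a&c&b&a&c&b&a&c&b&a&c&b&0&1
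\end{array}$$}%
Rows $1$, $2$ and $3$ are obtained from $F$ by exchanging the entries at
$(1,11)$ and $(2,11)$ and emptying $(3,10)$.

Let $M$ agree with $F$ in rows $4,\dots,7$, put $M(11-r,j)=\theta M(r,j)$ for
$r=1,2,3$, and extend $M$ by \eqref{eq:period}. Again row $0$ satisfies
\eqref{eq:rowsym}, so $M$ is symmetric. The windows $W(r,j)$ are good for
$0\leq r\leq3$ by the table, for $4\leq r\leq6$ by Lemma \ref{lem:start}, and
for $7\leq r\leq10$ by symmetry. Hence $M$ is a pattern.

This pattern has empty positions outside row $0$, so we verify the hypothesis
of Lemma \ref{lem:reduction} directly. Up to the periods \eqref{eq:period}, the
empty positions are
$$(0,1),\quad(0,8),\quad(0,12),\quad(0,19),\quad(3,10),\quad(8,10).$$
The set $D(M)$ is the union of the corresponding triangles \eqref{eq:tau}:
$$D(M)=\bigl(\{\pm1\}\times\{0,1,2,7,8,9\}\bigr)\cup
\bigl(\{\pm5\}\times\{0,9\}\bigr)\cup\bigl(\{\pm7\}\times\{10\}\bigr).$$
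The array $M'(r,j)=M(r,j+2)$ is also a pattern, and
$$D(M')=\bigl(\{\pm1\}\times\{0,5,6,7,9,10\}\bigr)\cup
\bigl(\{\pm5\}\times\{7,9\}\bigr)\cup\bigl(\{\pm7\}\times\{8\}\bigr).$$

Let $S=\{1,3,4,5,9\}$ be the group of nonzero squares modulo $11$, which is a
half-system. It acts freely by multiplication on the points with nonzero first
coordinate, and each orbit contains exactly one point with first coordinate in
$\{1,-1\}$. Multiplying the second part of $D(M')$ by $9$ gives
$\{\pm1\}\times\{4,8\}$, and multiplying the third part by $3$ gives
$\{\pm1\}\times\{2\}$. The sets $\{0,5,6,7,9,10\}$, $\{4,8\}$ and $\{2\}$ are
disjoint, so the $18$ points of $D(M')$ lie in distinct orbits. The sets
$sD(M')$, $s\in S$, are therefore pairwise disjoint, and
Lemma \ref{lem:reduction} applies to $M'$.
\end{proof}

Step III and Lemmas \ref{lem:13} and \ref{lem:11} cover all primes $p\geq11$.
This proves Theorem \ref{th:prime}, and with it Theorem \ref{th:main}. \qed

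\section{Defining sets}

We now deduce Corollary \ref{cor:def}, by the argument that links silver
matrices to defining sets \cite{MM}. The case $n=1$ is trivial, so let
$n\geq2$.

In a silver cube with diagonal $I$, the neighbors of a cell of $I$ lie outside
$I$ and carry all colors but one. The $n^3-n^2$ cells outside $I$ therefore
form a defining set. By Theorem \ref{th:main}, we get
$\mathrm{def}(K_n^3,3n-2)\leq n^3-n^2$.

Conversely, let $\varphi$ be a proper $(3n-2)$-coloring of $K_n^3$, and let $Q$
be a set of fewer than $n^3-n^2$ cells. More than $n^2$ cells lie outside $Q$,
so two of them, say $X$ and $Y$, are adjacent. Erase their colors. Each of $X$
and $Y$ now has $3n-4$ colored neighbors, and hence at least two available
colors. Give $X$ an available color other than $\varphi(X)$, and then give $Y$
an available color different from the new color of $X$. This is a second proper
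coloring that agrees with $\varphi$ on $Q$, so $Q$ is not a defining set.
Corollary \ref{cor:def} follows. \qed

\section{Concluding Remarks}

Silver cubes of dimension three exist for all orders, although silver matrices
of odd order $n>1$ do not. A count shows where the difference comes from.
Suppose that a color of a silver $(n,d)$-cube appears on $e$ cells of the
diagonal and on $f$ other cells. Every cell outside the diagonal has $d$
neighbors in it, so
$$e+df=n^{d-1}.$$
If $d$ does not divide $n^{d-1}$, then each of the $d(n-1)+1$ colors must
appear on the diagonal. For $d=2$ and $n>1$ the diagonal is too small for this,
whereas for $d=3$ it has $n^2\geq3n-2$ cells.

In particular, in a silver cube of prime order $p\neq3$, at least $3(p-1)$
cells of the diagonal differ from its most frequent color. The cubes of
Theorem \ref{th:prime} are within a factor of three of this bound. Each of our
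patterns has $|D(M)|=18$, so exactly $9(p-1)$ cells of the diagonal have a
color other than $\infty$.

For $d\geq4$, the cells outside the diagonal $x_1+\dots+x_d=0$ correspond to
simplices in $\Z_p^{d-1}$, and they can still be grouped by scale as in Step I.
We do not have an analogue of the starting array in these dimensions.

\begin{problem}
Let $d\geq4$ be fixed. Is there a silver $(n,d)$-cube for every sufficiently
large $n$?
\end{problem}

Finally, our construction uses the dilations of the cyclic Latin square, and it
gives no information about an arbitrary diagonal.

\begin{problem}
Is every Latin square of sufficiently large order the diagonal of a silver
cube?
\end{problem}

\end{document}
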